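\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,titlesec}
\usepackage[colorlinks=true]{hyperref}
\titleformat{\section}{\centering\normalfont\normalsize\scshape}{\S\thesection.}{0pt}{\enspace}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection.}{1em}{}

\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notabene}{Nota bene}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\gb}{\mathbf g}
\newcommand{\hb}{\mathbf h}
\newcommand{\nb}{\mathbf n}
\newcommand{\ub}{\mathbf u}
\newcommand{\xb}{\mathbf x}
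\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\D}{\,\mathrm d}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Leb}{Leb}

\title{A short proof of rigidity for time-changes\\ of unipotent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artigiani, Flaminio and Ravotti proved that a measurable isomorphism between
smooth time-changes of unipotent flows is algebraic up to a translation along
the centraliser, unless its graph joining converges to the product measure
under renormalisation. We give a short proof of their theorem which needs no
version of Ratner's Basic Lemma. We follow a vector of a finite-dimensional
representation along the renormalising flow, and a summable estimate shows that
its expanding part vanishes. One coordinate of this vector then solves the
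cohomological equation between the two time-changes. In particular, the
translation can be taken along the flow itself.
\end{abstract}

\section{Introduction}

\subsection{Unipotent flows and rigidity.}
Let $\Gamma$ be a lattice in a connected semisimple linear group $G$, with Lie
algebra $\fg$. A non-zero $U\in\fg$ with $\ad U$ nilpotent generates the
\emph{unipotent flow} $x\mapsto x\exp(tU)$ on $\Gamma\backslash G$. For
$G=\SL_2(\R)$ this is the horocycle flow. Nearby orbits of such flows separate
only polynomially, and this forces many measurable objects to be algebraic.
Ergodic invariant probability measures are homogeneous \cite{Ra91}, and
measurable isomorphisms between ergodic unipotent flows are affine
\cite{Wi85,Ra90}.

\subsection{Rigidity of time-changes.}
A time-change keeps the orbits of a flow and alters the speed along them. Ratner
\cite{Ra86} showed that isomorphisms between sufficiently regular time-changes
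of horocycle flows are still affine, up to sliding along orbits. Tang \cite{Ta}
extended part of this result to the Lorentz groups. Artigiani, Flaminio and
Ravotti \cite{AFR} treated general semisimple groups, under a hypothesis on the
graph joining of the isomorphism. Their proof rests on a generalisation of
Ratner's \emph{Basic Lemma}. Two orbits that are close most of the time are cut
into blocks, the blocks are merged into superblocks, and a combinatorial lemma
of Solovay produces one superblock that covers most of the time interval.

For flows which are not loosely Kronecker, Lindenstrauss and Wei \cite{LW}
removed both the regularity assumption and the hypothesis on the joining. Nguyen
and Wei \cite{NW} extended this to groups with compact factors and to
non-semisimple groups. These works also rely on a combinatorial lemma about
matched orbits, and in addition on an ergodic theorem for $\SL_2(\R)$.

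\subsection{Statement of results.}
In this paper we prove the main theorem of \cite{AFR} without matching orbits.

For $i=1,2$, let $\Gamma_i$ be a lattice in a connected semisimple linear group
$G_i$, and let $\mu_i$ be the Haar probability measure on
$M_i=\Gamma_i\backslash G_i$. Let $\phi_i^t(x)=x\ub_i^t$ be the unipotent flow
given by $\ub_i^t=\exp(tU_i)$. Using the Jacobson--Morozov Theorem, fix
$A_i,\overline U_i\in\fg_i$ with
\[
 [A_i,U_i]=U_i,\qquad [A_i,\overline U_i]=-\overline U_i,\qquad
 [U_i,\overline U_i]=2A_i,
\]
and put $\ab_i^t=\exp(tA_i)$ and
$\phi^t_{A_1\times A_2}(x,y)=(x\ab_1^t,y\ab_2^t)$. The strong spectral gap
assumption, good time-changes and the graph joining are defined in
\S\ref{sec:prelim}, as in \cite{AFR}.

\begin{bigtheorem}\label{thm:main}
Assume that $M_1$ and $M_2$ satisfy the strong spectral gap assumption. Let
$\psi\colon M_1\to M_2$ be a measurable conjugacy between good time-changes of
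$\phi_1$ and $\phi_2$, with graph joining $\mu_\psi$. Suppose that
$(\phi^t_{A_1\times A_2})_*\mu_\psi$ does not converge to $\mu_1\otimes\mu_2$ as
$t\to+\infty$.

Then, after dividing $G_i$ and $\Gamma_i$ by the finite group
$\Gamma_i\cap Z(G_i)$, there are an element $\overline\gb\in G_2$, an
isomorphism $\varpi\colon G_1\to G_2$ and a measurable function
$\tau\colon M_1\to\R$ such that $\varpi(\ub_1^t)=\ub_2^t$,
$\varpi(\Gamma_1)=\overline\gb^{-1}\Gamma_2\overline\gb$ and
\[
 \psi(\Gamma_1\xb)=\Gamma_2\,\overline\gb\,\varpi(\xb)\,\ub_2^{\tau(\Gamma_1\xb)}
 \qquad\text{for $\mu_1$-a.e.\ }\Gamma_1\xb\in M_1 .
\]
\end{bigtheorem}

This contains \cite[Theorem~A]{AFR}. There the formula has an additional factor
$\mathbf c(\Gamma_1\xb)$ commuting with $\ub_2$, which here is the identity. The
division by $\Gamma_i\cap Z(G_i)$ is the passage to a finite quotient in that
statement, and it changes neither the manifolds nor the flows. Compact factors
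are allowed, and we need no separate assumption of irreducibility.

The idea of the proof is as follows. By Ratner's measure classification, a
non-trivial limit of the renormalised joinings gives positive mass to a set
defined by a linear condition: some vector $v$ attached to the point has no
component $v^-$ in the directions expanded by the renormalisation. We show that
this mass cannot come from vectors with $v^-$ small but non-zero. Under
renormalisation, such a vector reaches an exponentially thin set at some large
time $n$. Unipotent orbits cross this set quickly, and at time $n$ the joining
is invariant under the unipotent flow up to an exponentially small error. So the
event has exponentially small probability, and we can sum over $n$. Hence
$v^-=0$ already for $\mu_\psi$. One coordinate of $v$ is then the function
$\tau$.

\begin{notabene}
Renormalising $\psi$ is Ratner's idea \cite{Ra86}. The passage to limits of
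graph joinings is taken from \cite{AFR}, and Lemmas~\ref{lem:deviation}
and~\ref{lem:almost} reprove, in the form we need, estimates found there. Our
use of returns to a compact set plays the role of their Frequently Bounded
Radius Condition. Attaching vectors to points is the linearisation method of
Dani and Margulis \cite{DM}, see also \cite{MS}. Representations and polynomial
estimates also enter the main lemma of \cite{LW}. Lemma~\ref{lem:poly} combines
the usual sub-level set estimate for polynomials with a variant of Shah's lemma
on $\SL_2(\R)$-modules \cite[Lemma~2.3]{Sh}. To our knowledge, the new steps are
Proposition~\ref{prop:key} and the construction of $\tau$ in
\S\ref{sec:transfer}. We keep the hypotheses of \cite{AFR}, and do not reprove
the results of \cite{LW,NW}.
\end{notabene}

\subsection*{Outline of the paper.}
In \S\ref{sec:prelim} we give the definitions, state the results that we quote,
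and show that the renormalised joinings are almost invariant. The linear algebra
is in \S\ref{sec:geometry} and the main estimate in \S\ref{sec:key}.
Theorem~\ref{thm:main} is proved in \S\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $c$ denote positive constants which may change from line to
line. They never depend on points, vectors, times, or the small parameters
$\rho,\delta,\varepsilon$.

\subsection{Time-changes and spectral condition.}
The manifold $M_i$ satisfies the \emph{strong spectral gap assumption} if, for
each non-compact simple factor of $G_i$, the representation of that factor on
the zero-average functions in $L^2(M_i)$ is isolated from the trivial one. We
use the assumption through the following standard consequence, for which see
\cite{BEG}.

\begin{theorem}\label{thm:mixing}
Under the strong spectral gap assumption there are $\eta\in(0,1/2)$ and a
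Sobolev norm $\mathcal S$ such that, for $f,g$ of finite norm and $t\ge1$,
\[
 \Bigl|\int (f\circ\phi_i^t)\,g\D\mu_i-\int f\D\mu_i\int g\D\mu_i\Bigr|
 \le C\,\mathcal S(f)\,\mathcal S(g)\,t^{-2\eta}.
\]
In particular, $\phi_i$ is ergodic.
\end{theorem}

\begin{definition}
A function $\alpha_i\colon M_i\to\R_{>0}$ is \emph{good} if it has average $1$,
finite norm $\mathcal S(\alpha_i)$, and $C_\alpha^{-1}\le\alpha_i\le C_\alpha$
for some constant $C_\alpha$. The corresponding \emph{time-change} is
\[
 \widetilde\phi_i^s(x)=x\ub_i^{w_i(x,s)},\qquad\text{where}\qquad
 \int_0^{w_i(x,s)}\alpha_i(x\ub_i^r)\D r=s .
\]
\end{definition}

The flow $\widetilde\phi_i$ preserves $\alpha_i\mu_i$. It is ergodic, since it
has the same orbits as $\phi_i$.

\begin{lemma}\label{lem:deviation}
For all $s\ge0$ we have $\int|w_i(x,s)-s|\D\mu_i(x)\le Cs^{1-\eta}$.
\end{lemma}

\begin{proof}
Let $\sigma(x,s)=\int_0^s(\alpha_i-1)(x\ub_i^r)\D r$. The function $\alpha_i-1$
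is bounded, so by Theorem~\ref{thm:mixing} its correlation at any time $r>0$ is
at most $Cr^{-2\eta}$. Hence
\[
 \|\sigma(\cdot,s)\|_2^2\le 2s\int_0^sCr^{-2\eta}\D r\le Cs^{2-2\eta}.
\]
Finally, $\int_s^{w_i(x,s)}\alpha_i(x\ub_i^r)\D r=-\sigma(x,s)$, so
$|w_i(x,s)-s|\le C_\alpha|\sigma(x,s)|$.
\end{proof}

\subsection{The graph joining.}
A \emph{measurable conjugacy} $\psi$ is a Borel bijection between invariant
conull subsets of $M_1$ and $M_2$ which sends $\alpha_1\mu_1$ to $\alpha_2\mu_2$
and satisfies $\psi\circ\widetilde\phi_1^s=\widetilde\phi_2^s\circ\psi$. As
usual, an isomorphism defined modulo null sets has a version of this form. The
\emph{graph joining} $\mu_\psi$ is the image of $\alpha_1\mu_1$ under
$x\mapsto(x,\psi(x))$.

From now on $G=G_1\times G_2$, $\Gamma=\Gamma_1\times\Gamma_2$ and
$M=\Gamma\backslash G$. We regard $\fg_1$ and $\fg_2$ as ideals of $\fg$, and
write
\begin{gather*}
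 U=U_1+U_2,\qquad \ub^s=(\ub_1^s,\ub_2^s),\qquad \ab^t=(\ab_1^t,\ab_2^t),\\
 \nb(r_1,r_2)=(\ub_1^{r_1},\ub_2^{r_2}),\qquad
 B_\rho=\{\nb(r_1,r_2):|r_1|,|r_2|\le\rho\}.
\end{gather*}
The commutation relations give
\begin{equation}\label{eq:commute}
 \nb(r_1,r_2)\,\ab^t=\ab^t\,\nb(e^{-t}r_1,e^{-t}r_2).
\end{equation}
Viewing $w_i(\cdot,s)$ as a function on $M$, the flow
$T^s=\widetilde\phi_1^s\times\widetilde\phi_2^s$ is given by
\[
 T^sp=p\,\nb\bigl(w_1(p,s),w_2(p,s)\bigr).
\]
It preserves $\lambda:=\mu_\psi$, and it is ergodic because it is isomorphic to
$\widetilde\phi_1$. Let $\lambda_t$ be the image of $\lambda$ under
$p\mapsto p\ab^t$. Since $\ab_i^t$ preserves $\mu_i$,
\begin{equation}\label{eq:marginals}
 \text{the $i$-th marginal of $\lambda_t$ is at most $C_\alpha\mu_i$, for every $t$.}
\end{equation}
In particular, the family $(\lambda_t)$ is tight.

\begin{lemma}\label{lem:almost}
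Let $t\ge0$, $s\in[0,1]$ and $\rho>0$. For all $p$ outside a set of
$\lambda$-measure at most $C\rho^{-1}e^{-\eta t}$, we have
\[
 (T^{se^t}p)\,\ab^t\in p\,\ab^t\,\ub^sB_\rho .
\]
Consequently, every weak limit point $\nu$ of $\lambda_t$ as $t\to+\infty$ is a
\emph{joining} of $\phi_1$ and $\phi_2$, that is, a $\ub$-invariant probability
measure with marginals $\mu_1$ and $\mu_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:commute}, $(T^{se^t}p)\ab^t=p\,\ab^t\ub^s\nb(r_1,r_2)$ with
$r_i=e^{-t}w_i(p,se^t)-s$. Lemma~\ref{lem:deviation} gives
$\int|r_i|\D\lambda\le Ce^{-\eta t}$, and the first claim is Markov's
inequality.

Let $f\in C_c(M)$. The invariance of $\lambda$ under $T^{se^t}$, the first claim
and the uniform continuity of $f$ give
$\int f(p)\D\lambda_t-\int f(p\ub^s)\D\lambda_t\to0$. So $\nu$ is
$\ub$-invariant. Its $i$-th marginal is $\phi_i$-invariant and at most
$C_\alpha\mu_i$, so it equals $\mu_i$ by ergodicity.
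\end{proof}

\subsection{Results on homogeneous flows.}
We quote two classical theorems, neither of which involves time-changes. The
group $G$ acts on $\bigwedge^k\fg$ on the right by
$v\gb=\bigwedge^k\Ad(\gb^{-1})v$. For a closed connected subgroup $H$ of
dimension $k$, with Lie algebra $\fh$, we fix a non-zero
$v_H\in\bigwedge^k\fh$.

\begin{theorem}[Ratner \cite{Ra91}; Dani and Margulis \cite{DM}]\label{thm:ratner}
There is a countable family $\mathcal H$ of closed connected subgroups of $G$
with the following properties.
\begin{enumerate}
\item Every ergodic $\ub$-invariant probability measure on $M$ is the
 $\gb^{-1}H\gb$-invariant probability measure on a closed orbit $\Gamma H\gb$,
 for some $H\in\mathcal H$ and $\gb\in G$ with $U\in\Ad(\gb^{-1})\fh$.
\item For $H\in\mathcal H$, the orbit $v_H\Gamma$ is closed and discrete.
\end{enumerate}
\end{theorem}

The second item is \cite[Theorem~3.4]{DM}. Both are recalled in
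\cite[\S\S2--3]{MS}.

\begin{theorem}[Witte \cite{Wi85}; Ratner {\cite[Corollary~6]{Ra90}}]\label{thm:iso}
For $i=1,2$, let $\phi_i$ be an ergodic unipotent flow on
$\Gamma_i\backslash G_i$, where $G_i$ is a connected Lie group and the lattice
$\Gamma_i$ contains no non-trivial normal subgroup of $G_i$. Every measurable
isomorphism between $(\phi_1,\mu_1)$ and $(\phi_2,\mu_2)$ agrees almost
everywhere with a map $\Gamma_1\xb\mapsto\Gamma_2\overline\gb\varpi(\xb)$, where
$\varpi\colon G_1\to G_2$ is an isomorphism with $\varpi(\ub_1^t)=\ub_2^t$ and
$\varpi(\Gamma_1)=\overline\gb^{-1}\Gamma_2\overline\gb$.
\end{theorem}

\section{The geometry of the $U$-flow in a representation}\label{sec:geometry}

\subsection{Weights.}
Let $G$ act linearly on the right on a finite-dimensional real vector space $V$.
We write $v\mapsto vX$ for the derived action of $X\in\fg$. The space $V$ is a
module for the $\mathfrak{sl}_2(\R)$-triple
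$(U,A_1+A_2,\overline U_1+\overline U_2)$. Hence, for some integer $d\ge1$,
\[
 V=\bigoplus_{j\in\frac12\mathbb Z,\ |j|\le d/2}V_j,\qquad
 V_j=\{v: v\ab^t=e^{-jt}v\text{ for all }t\},
\]
and
\begin{equation}\label{eq:lefschetz}
 U^{2j}\colon V_{-j}\to V_j\quad\text{is bijective for every }j>0 .
\end{equation}
Fix a Euclidean norm for which the $V_j$ are orthogonal. Let $v_{[j]}$ be the
component of $v$ in $V_j$, and write $v=v^-+v^0+v^+$, collecting the components
with $j<0$, $j=0$ and $j>0$. For $t\ge0$ we have $(v\ab^t)^0=v^0$ and
\begin{equation}\label{eq:rates}
 e^{t/2}|v^-|\le|(v\ab^t)^-|\le e^{dt}|v^-|,\qquad
 |(v\ab^t)^+|\le e^{-t/2}|v^+| .
\end{equation}
By \eqref{eq:commute}, both $U_1$ and $U_2$ map $V_j$ into $V_{j+1}$. Therefore,
for $\nb=\nb(r_1,r_2)$, the vector $(v\nb)^-$ depends only on $v^-$. Moreover,
if $v^-=0$, then
\begin{equation}\label{eq:triangular}
 (v\nb)^-=0,\qquad (v\nb)^0=v^0,\qquad
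 (v\nb)_{[1]}=v_{[1]}+r_1v^0U_1+r_2v^0U_2 .
\end{equation}

\begin{lemma}\label{lem:poly}
If $v^-\neq0$ and $\varepsilon>0$, then
\[
 \Leb\{s\in[0,1]:|(v\ub^s)^+|\le\varepsilon\}\le C\,(\varepsilon/|v^-|)^{1/d}.
\]
\end{lemma}

\begin{proof}
The map $s\mapsto(v\ub^s)^+$ is a polynomial of degree at most $d$, with
coefficients $(vU^k)^+/k!$. For $j>0$, the component of $vU^{2j}$ in $V_j$ is
$v_{[-j]}U^{2j}$. So, by \eqref{eq:lefschetz}, some coefficient has norm at
least $c|v^-|$.

If the set in the statement has measure $\ell>0$, it contains $d+1$ points at
mutual distance at least $\ell/(d+1)$. Lagrange interpolation at these points
bounds every coefficient by $C\varepsilon\ell^{-d}$. Thus
$|v^-|\le C\varepsilon\ell^{-d}$.
\end{proof}

\subsection{Vectors attached to a point.}\label{sec:theta}
Let $\Omega\subset V$ be closed, discrete and $\Gamma$-invariant. For
$p=\Gamma\gb\in M$, set
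\[
 \Theta(p)=\Omega\gb .
\]
Then $\Theta(p\gb')=\Theta(p)\gb'$ for all $\gb'\in G$. Every compact
$K\subset M$ is the image of a compact subset of $G$, so
\begin{equation}\label{eq:finite}
 \sup_{p\in K}\#\{v\in\Theta(p):|v|\le R\}<\infty\qquad\text{for every }R .
\end{equation}
Locally, the elements of $\Theta(p)$ are countably many continuous functions of
$p$. Hence the set of $p$ for which $\Theta(p)$ meets a given open, compact or
Borel subset of $V$ is open, closed or Borel, respectively.

\section{The main estimate}\label{sec:key}

We keep $V$ and $\Omega$ as in \S\ref{sec:geometry}. Given a compact set
$K\subset M$, a number $R\ge1$ and $\delta\in(0,1]$, define the compact set
\[
 E(\delta)=\{p\in K:\ \exists\,v\in\Theta(p)\text{ with }
 \delta\le|v^-|\le1,\ |v^0|\le R,\ |v^+|\le\delta^2\}.
\]
In this section the constants may depend on $K$ and $R$.

\begin{lemma}\label{lem:thin}
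For all $t\ge0$ we have
$\lambda_t(E(\delta))\le C(\delta^{1/d}+\delta^{-2}e^{-\eta t})$.
\end{lemma}

\begin{proof}
Let $\rho=\delta^2$. For each $s\in[0,1]$, the invariance of $\lambda$ and
Lemma~\ref{lem:almost} give
\begin{align*}
 \lambda_t(E(\delta))&=\lambda\{p:(T^{se^t}p)\ab^t\in E(\delta)\}\\
 &\le\lambda_t\{q:q\ub^s\in E(\delta)B_\rho\}+C\delta^{-2}e^{-\eta t}.
\end{align*}
We integrate over $s$. By Fubini's Theorem, it suffices to show that, for every
$q\in M$, the set $S=\{s\in[0,1]:q\ub^s\in E(\delta)B_\rho\}$ has measure at
most $C\delta^{1/d}$.

Let $s\in S$. Write $q\ub^s=p\bb$ with $p\in E(\delta)$ and $\bb\in B_\rho$, and
let $v'\in\Theta(p)$ be as in the definition of $E(\delta)$. Then
$v=v'\bb\ub^{-s}$ belongs to $\Theta(q)$. Since $\bb\ub^{-s}$ and its inverse
lie in $B_2$, we have
\[
 q\in KB_2,\qquad |v|\le C,\qquad \delta\le|(v')^-|\le C|v^-| .
\]
Moreover,
\[
 |(v\ub^s)^+|=|(v'\bb)^+|\le|(v')^+|+|v'\bb-v'|\le C\delta^2 .
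\]
By \eqref{eq:finite}, the number of possible vectors $v$ is bounded
independently of $q$ and $\delta$. By Lemma~\ref{lem:poly}, each of them
satisfies the last inequality on a set of times $s$ of measure at most
$C\delta^{1/d}$.
\end{proof}

The next result takes the place of the Basic Lemma. The point is that $\delta$
does not depend on $t$.

\begin{proposition}\label{prop:key}
For every $R\ge1$ and $\omega>0$ there is $\delta>0$ such that, for all $t\ge0$,
\[
 \lambda_t\{p:\ \exists\,v\in\Theta(p)\text{ with }|v|\le R,\
 0<|v^-|\le\delta\}\le\omega .
\]
\end{proposition}

\begin{proof}
Put $\gamma=\eta/3<1/6$ and $\kappa=\gamma/(4d)$. We discard two sets of points.

Let $K=K_1\times K_2$, with $K_i\subset M_i$ compact. Let $Y$ be the set of $p$
such that, for some integer $m\ge1$, more than $\kappa m$ of the points
$p\ab^1,\dots,p\ab^m$ lie outside $K$. For such a $p$, one of the two
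coordinates lies outside $K_i$ more than $\kappa m/2$ times. The maximal ergodic
inequality for $x\mapsto x\ab_i^1$ on $(M_i,\mu_i)$ and \eqref{eq:marginals}
give
\[
 \lambda_t(Y)\le\frac{2C_\alpha}{\kappa}
 \bigl(\mu_1(M_1\setminus K_1)+\mu_2(M_2\setminus K_2)\bigr).
\]
We fix $K$ so that the right hand side is at most $\omega/2$.

Next, let $Z$ be the set of $p$ such that $p\ab^n\in E(e^{-\gamma n})$ for some
integer $n\ge N$. By Lemma~\ref{lem:thin}, for all $t\ge0$,
\[
 \lambda_t(Z)\le\sum_{n\ge N}\lambda_{t+n}\bigl(E(e^{-\gamma n})\bigr)
 \le C\sum_{n\ge N}\bigl(e^{-\gamma n/d}+e^{-\gamma n}\bigr).
\]
We fix an integer $N\ge2d/\gamma$ so large that the right hand side is at most
$\omega/2$, and that $Re^{-n/2}\le e^{-2\gamma n}$ for all $n\ge N$.

Set $\delta=e^{-2dN}$. Let $p\notin Y$, and let $v\in\Theta(p)$ satisfy
$|v|\le R$ and $0<|v^-|\le\delta$. It is enough to show that $p\in Z$. By
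\eqref{eq:rates}, there is a largest integer $m$ with $|(v\ab^m)^-|\le1$, and
$m\ge2N$. The interval $[(1-\kappa)m,m]$ contains more than $\kappa m$ integers.
Since $p\notin Y$, one of them, say $n$, satisfies $p\ab^n\in K$. Note that
$n\ge m/2\ge N$, so
\[
 d(m+1-n)\le d\kappa m+d\le\tfrac12\gamma n+\tfrac12\gamma n=\gamma n .
\]
As $|(v\ab^{m+1})^-|>1$, the bounds \eqref{eq:rates} now yield
\[
 e^{-\gamma n}\le|(v\ab^n)^-|\le1,\qquad |(v\ab^n)^0|\le R,\qquad
 |(v\ab^n)^+|\le Re^{-n/2}\le e^{-2\gamma n}.
\]
Since $v\ab^n\in\Theta(p\ab^n)$, this says that $p\ab^n\in E(e^{-\gamma n})$.
\end{proof}

\section{Proof of the main result}\label{sec:conclusion}

We now assume the hypotheses of Theorem~\ref{thm:main}. By tightness,
$\lambda_t$ has a limit point $\nu\neq\mu_1\otimes\mu_2$ as $t\to+\infty$. By
Lemma~\ref{lem:almost}, $\nu$ is a joining of $\phi_1$ and $\phi_2$.

\subsection{Choice of the representation.}
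For $H\in\mathcal H$ of dimension $k$, we apply \S\ref{sec:geometry} to
$V=\bigwedge^k\fg$ and $\Omega=v_H\Gamma$, as Theorem~\ref{thm:ratner} allows.
Let
\[
 X_H=\{p\in M:\ \exists\,v\in\Theta(p)\text{ with }v^-=0\}.
\]

\begin{lemma}\label{lem:H}
There is $H\in\mathcal H$ such that $\nu(X_H)>0$ and $vU_2\neq0$ for all
$v\in v_HG$.
\end{lemma}

\begin{proof}
Since $\mu_1$ and $\mu_2$ are ergodic, almost every ergodic component of $\nu$
is a joining. A positive proportion of them differ from $\mu_1\otimes\mu_2$. Let
$\nu'$ be one of these, carried by $\Gamma H\gb$ as in
Theorem~\ref{thm:ratner}. As $\mathcal H$ is countable, it suffices to prove
that $\nu'(X_H)=1$ and that this $H$ has the second property.

For $\hb\in H$, the vector $v=v_H\hb\gb\in\Theta(\Gamma\hb\gb)$ spans
$\bigwedge^k\Ad(\gb^{-1})\fh$. The subalgebra $\Ad(\gb^{-1})\fh$ contains $U$,
and the nilpotent map $\ad U$ has trace zero on it. So $vU=0$, and
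\eqref{eq:lefschetz} gives $v^-=0$. Hence $\nu'(X_H)=1$.

The projection of $\Gamma H\gb$ to $M_2$ has full measure, so $\fh$ projects
onto $\fg_2$. It follows that $\fh\cap\fg_2$ is an ideal of $\fg$. Every
conjugate $\fl$ of $\fh$ therefore projects onto $\fg_2$ and satisfies
$\fl\cap\fg_2=\fh\cap\fg_2$.

Suppose that $vU_2=0$ for some $v\in v_HG$, and let $\fl$ be the conjugate of
$\fh$ such that $v$ spans $\bigwedge^k\fl$. Then $U_2$ normalises $\fl$. Choose
$W\in\fg_1$ with $W+A_2\in\fl$. We get $U_2=[W+A_2,U_2]\in\fl\cap\fg_2$, so
$U_2$ lies in every conjugate of $\fh$. Thus $\nu'$ is invariant under
$\mathrm{id}\times\phi_2^s$. Averaging a product function $f_1(x)f_2(y)$ along
this flow and using the ergodicity of $\phi_2$, we obtain
$\nu'=\mu_1\otimes\mu_2$, a contradiction.
\end{proof}

We fix this $H$, and pass from the limit $\nu$ back to the graph joining.

\begin{lemma}\label{lem:positive}
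We have $\lambda(X_H)>0$.
\end{lemma}

\begin{proof}
Choose $R\ge1$ and $\omega>0$ such that the points $p$ having some
$v\in\Theta(p)$ with $v^-=0$ and $|v|<R$ form a set of $\nu$-measure greater
than $\omega$. Let $\delta$ be given by Proposition~\ref{prop:key}. The open set
\[
 O=\{p:\ \exists\,v\in\Theta(p)\text{ with }|v|<R,\ |v^-|<\delta\}
\]
satisfies $\nu(O)>\omega$, so $\lambda_t(O)>\omega$ for some $t\ge0$. The
proposition gives $\lambda_t(O\setminus X_H)\le\omega$. Hence
$\lambda_t(X_H)>0$, and $X_H$ is invariant under $\ab^t$.
\end{proof}

\subsection{The transfer function.}\label{sec:transfer}
We show that $w_2-w_1$ is a coboundary.

\begin{proposition}\label{prop:coboundary}
There is a Borel function $\beta$, defined on a $T$-invariant set of full
$\lambda$-measure, such that for all $p$ in this set and all $s\in\R$,
\[
 \beta(T^sp)-\beta(p)=w_2(p,s)-w_1(p,s).
\]
\end{proposition}

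\begin{proof}
Let $\Theta'(p)=\{v\in\Theta(p):v^-=0\}$ and $L(p)=\{v^0:v\in\Theta'(p)\}$. By
\eqref{eq:triangular}, $L(T^sp)=L(p)$.

For a compact set $K$, the points with $p\ab^n\in K$ for infinitely many
$n\in\mathbb N$ have $\lambda$-measure at least $\limsup_n\lambda_n(K)$. By
tightness, almost every $p$ thus admits a sequence $n_l\to\infty$ with
$p\ab^{n_l}=\Gamma\gb_l$ and $\gb_l\to\gb_\infty$ in $G$. For $v\in\Theta'(p)$,
the vectors $v\ab^{n_l}\gb_l^{-1}$ lie in the closed discrete set $\Omega$ and
converge to $v^0\gb_\infty^{-1}$. Therefore
\[
 v\ab^{n_l}\gb_l^{-1}=v^0\gb_\infty^{-1}\in\Omega\qquad\text{for all large }l .
\]
This shows that $v\mapsto v^0$ is injective on $\Theta'(p)$, and that $L(p)$ is
contained in $\Omega\gb_\infty$. In particular, $L(p)$ is closed in $V$ and
contained in $v_HG$.

By ergodicity, each member of a countable base of open sets of $V$ meets $L(p)$
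either for almost every $p$ or for almost no $p$. So $L(p)$ is almost everywhere
equal to a fixed set, which is non-empty by Lemma~\ref{lem:positive}. Pick an
element $v_*$ of it. By Lemma~\ref{lem:H}, $v_*U_2\ne0$.

Consider the set of points $p$ for which exactly one $v(p)\in\Theta'(p)$
satisfies $v(p)^0=v_*$. This set is Borel, $T$-invariant and conull. On it,
uniqueness gives
\[
 v(T^sp)=v(p)\,\nb\bigl(w_1(p,s),w_2(p,s)\bigr).
\]
Choose a linear form $\chi$ on $V_1$ with $\chi(v_*U_2)=1$, and define
$\beta(p)=\chi(v(p)_{[1]})$. By \eqref{eq:triangular},
\[
 \beta(T^sp)-\beta(p)=w_2(p,s)+\chi(v_*U_1)\,w_1(p,s).
\]
Divide by $s$ and let $s\to+\infty$. The left hand side tends to $0$ in measure,
because $T^s$ preserves $\lambda$. The right hand side tends to $1+\chi(v_*U_1)$
in measure, by Lemma~\ref{lem:deviation}. Hence $\chi(v_*U_1)=-1$.
\end{proof}

\subsection{Conclusion.}
It remains to remove the time-change by sliding along orbits.

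\begin{proof}[Proof of Theorem~\ref{thm:main}]
The points of $M_2$ which are generic for $(\phi_2,\mu_2)$ form an invariant
conull set, and none of them is periodic. We work on the invariant conull set of
$x\in M_1$ for which $\psi(x)$ is generic and $\tau(x):=\beta(x,\psi(x))$ is
defined. Put
\[
 \zeta(x)=\psi(x)\,\ub_2^{-\tau(x)} .
\]
Writing $w_1=w_1(x,s)$ and $w_2=w_2(\psi(x),s)$,
Proposition~\ref{prop:coboundary} gives
\[
 \zeta(x\ub_1^{w_1})=\psi(x)\,\ub_2^{w_2}\,\ub_2^{-\tau(x)-w_2+w_1}
 =\zeta(x)\,\ub_2^{w_1}.
\]
The map $s\mapsto w_1(x,s)$ is onto $\R$, so $\zeta(x\ub_1^r)=\zeta(x)\ub_2^r$
for all $r\in\R$.

The measure $\zeta_*\mu_1$ is $\phi_2$-invariant and is carried by points
generic for $\mu_2$, so it equals $\mu_2$. The map $\zeta$ is also injective.
Indeed, if $\zeta(x)=\zeta(x')$, then $\psi(x)$ and $\psi(x')$ lie on the same
orbit. Since $\psi$ is a conjugacy, $x'=x\ub_1^r$ for some $r$. Then
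$\zeta(x)\ub_2^r=\zeta(x)$, which forces $r=0$. Thus $\zeta$ is a measurable
isomorphism between the unipotent flows $\phi_1$ and $\phi_2$.

A normal subgroup of $G_i$ contained in $\Gamma_i$ is discrete, hence central,
and $Z(G_i)$ is finite because $G_i$ is connected, semisimple and linear. After
dividing by $\Gamma_i\cap Z(G_i)$, we may therefore apply
Theorem~\ref{thm:iso}. It gives
$\zeta(\Gamma_1\xb)=\Gamma_2\overline\gb\varpi(\xb)$ almost everywhere, with
$\varpi$ and $\overline\gb$ as required. The identity
$\psi(x)=\zeta(x)\ub_2^{\tau(x)}$ completes the proof.
\end{proof}

\end{document}
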